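\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Seg}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\str}{\mathrm{string}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
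\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\LCH}{LCH}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{String homology is the Legendrian contact homology\\ of the unit conormal bundle in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okamoto associated to a compact oriented submanifold $K$ of $\R^n$ a graded $\R$-algebra $H^{\str}_*(\R^n,K)$, built from de Rham chains of paths with end points in $K$. He conjectured that it is the Legendrian contact homology of the unit conormal bundle of $K$ with real coefficients. We prove this conjecture for all $n\geq 2$, in all degrees and all codimensions. The isomorphism is induced by quasi-isomorphisms of differential graded algebras. It is obtained by integrating a differential form on a space of line segments, with values in the Chekanov--Eliashberg algebra, which solves a Maurer--Cartan equation.
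\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textbf{Convention.}
We fix $n\geq 2$, and $K$ denotes a closed oriented $C^\infty$ submanifold of $\R^n$ of codimension $d\geq1$. Complexes are over $\R$ and graded homologically, and signs follow the Koszul rule. Numbered references to \cite{O} are to its arXiv version.

\medskip
\noindent\textbf{Backgrounds.}
The unit conormal bundle $\Lambda_K$ is a closed Legendrian submanifold of $UT^*\R^n\cong J^1S^{n-1}$. By the work of Ekholm, Etnyre and Sullivan \cite{EES-ori,EES}, a spin structure on $\Lambda_K$ determines a differential graded algebra (DGA) $(\A,\partial)$ over $\R$, freely generated by Reeb chords. Its homology is the \textit{Legendrian contact homology} $\LCH_*(\Lambda_K;\R)$. For a knot in $\R^3$, the part of degree $0$ is the cord algebra of Ng \cite{Ng,EENS}. Cieliebak, Ekholm, Latschev and Ng \cite{CELN} described this part by string topology.

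Okamoto \cite{O} carried out the string topological construction in all degrees and codimensions. His algebra $H^{\str}_*(\R^n,K)$ is made from chains of sequences of paths from $K$ to $K$, and its differential cuts a path where it meets $K$. He proved that it is an isotopy invariant, computed it for higher dimensional Hopf links, and identified its part of degree $0$ with the cord algebra when $d=2$. He conjectured that it is always isomorphic to $\LCH_*(\Lambda_K;\R)$ \cite[Conjecture 1.4]{O}.

The closest later result that we know is also due to Okamoto \cite{O2}. For connected $K$ with $d\geq4$, and over $\Z/2$, it describes topologically the homology of the linear part of $\partial$ and the coproduct induced by the quadratic part. This determines the Legendrian contact homology over $\Z/2$ in low degrees. A cord algebra for tori in $\R^3$ is studied in \cite{Pop}. In another direction, Legendrian invariants have been related to partially wrapped Floer theory and to sheaves \cite{AE,GPS,Liu}, and for conormal bundles to the loop space of the complement \cite{Asp}. We do not use these results.

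\medskip
\noindent\textbf{Main results.}
We give $\Lambda_K$ the spin structure of \cite[Section 5.3]{O}. A Reeb chord $c$ corresponds to a critical point of the distance function on $K\times K$, and it has the usual degree $|c|=\ind c+d-2$. See Section \ref{sub-CE}.

\begin{thm}\label{thm-main}
For every closed oriented submanifold $K$ of $\R^n$, there is an isomorphism of unital graded $\R$-algebras
\[H^{\str}_*(\R^n,K)\cong \LCH_*(\Lambda_K;\R).\]
\end{thm}

Thus the conjecture holds with no condition on the codimension, the connectedness or the normal bundle of $K$. We prove a more precise statement. Let $(C_*,D_\delta)$ be Okamoto's DGA without a bound on lengths. Its homology is $H^{\str}_*(\R^n,K)$ (Lemma \ref{lem-limit}). Let $\mathcal{L}(K)$ be the set of sums of lengths of chords, and let $\A^{<a}$ be spanned by the words of total length less than $a$.

\begin{thm}\label{thm-chain}
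Suppose that $\Lambda_K$ is chord generic.
\begin{enumerate}
\item There are a DGA $\Seg_*$ and quasi-isomorphisms of unital DGAs $(C_*,D_\delta)\leftarrow \Seg_*\to(\A,\partial)$.
\item For every $a\in\R_{>0}\setminus\mathcal{L}(K)$, the truncated string homology $H^{<a}_*(\R^n,K)$ of \cite{O} is isomorphic to $H_*(\A^{<a},\partial)$.
\end{enumerate}
\end{thm}

The computations of \cite{O} now become results in contact topology.

\begin{cor}\label{cor}
\begin{enumerate}
\item If $d=2$, then $\LCH_0(\Lambda_K;\R)$ is isomorphic to the cord algebra of $(\R^n,K)$ over $\R$, for every $n$.
\item Let $d\geq 2$, and let $K$ and $K'$ be the Hopf link and the unlink of two $(d-1)$-spheres in $\R^{2d-1}$. Then $\Lambda_K$ and $\Lambda_{K'}$ are isotopic as $C^\infty$ submanifolds with spin structures, but not as Legendrian submanifolds with spin structures.
\end{enumerate}
\end{cor}

The proof of Theorem \ref{thm-chain} has four steps.
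\begin{enumerate}
\item The Floer complexes of $\Lambda_K$ with graphs of exact $1$-forms on $S^{n-1}$ form a functor on the ordered set of functions, with values in filtered $\A$-modules. In a short action interval no Reeb chord contributes. There we identify this functor with the chains of the sublevel sets of the generating function $\la p,q\ra$ on $S^{n-1}\times K$.
\item Differential forms on a space of segments form an algebra $\BB$, whose product is dual to cutting a segment at $K$. We show that $\BB$ computes the endomorphisms of the sublevel set functor which lower the action.
\item The obstruction to extending the identification of the first step to all actions is a Maurer--Cartan element $\sigma\in\BB\otimes\A$.
\item Integration of $\sigma$ defines $\Seg_*\to\A$. Its linear part is detected by constant holomorphic triangles, and this shows that it is a quasi-isomorphism.
\end{enumerate}
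The analytic input is the standard theory of moduli spaces of holomorphic strips of dimension at most one.

Several ideas come from earlier work. Viterbo \cite{Vit} constructed sheaves from Floer complexes with graphs, for embedded Lagrangians; see also \cite{GVZ}. Section \ref{sec-mod} is an elementary substitute for Tamarkin's category \cite{Tam} and the Radon transform of sheaves. Short action intervals play the role of Guillermou's doubling \cite{Gui}, which Ike and Kuwagaki \cite{IK} combined with bounding cochains. Lemma \ref{lem-cyclic} is a form of Fukaya's lemma on cyclic elements \cite{Fuk}.

\medskip
\noindent\textbf{Organization of paper.}
Section \ref{sec-mod} develops the homological algebra of functors on the set of functions. Section \ref{sec-floer} contains the Floer theory and the first step. In Section \ref{sec-MC} we define $\BB$, construct $\sigma$ and study its linear part. Section \ref{sec-proof} recalls $H^{\str}_*(\R^n,K)$ and proves the main results.

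\section{Modules over the lattice of functions}\label{sec-mod}

\subsection{Notations and conventions}

Let $B\coloneqq S^{n-1}\subset\R^n$. Let $\PP$ be the set of continuous functions $B\to\R$, ordered pointwise, with maximum $\vee$ and minimum $\wedge$. We write $f<g$ if the inequality is strict everywhere. For $x\in\R^n$, define $\hat x\in\PP$ by $\hat x(p)\coloneqq\la p,x\ra$.

A \textit{module} is a functor $M$ from $\PP$ to chain complexes. We write $\Hom$ for the complex of natural graded maps and $\RHom$ for its derived functor. Put
\[(T_rM)(f)\coloneqq M(f+r),\quad M^-(f)\coloneqq\varinjlim_{\theta\downarrow0}M(f-\theta),\quad M^+(f)\coloneqq\holim_{\theta\downarrow0}M(f+\theta).\]
Let $h^g(f)$ be $\R$ if $g\leq f$ and $0$ otherwise. Then $\Hom(h^g,M)=M(g)$, so $h^g$ is projective and $\RHom((h^g)^-,M)\simeq M^+(g)$.

\begin{defi}
A module $M$ is \textit{continuous} if $M^-\to M$ is a quasi-isomorphism. It is \textit{local} if the total complex of
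\begin{equation}\label{eq-MV}
M(f\wedge g)\to M(f)\oplus M(g)\to M(f\vee g)
\end{equation}
is acyclic for all $f,g$. It is \textit{regular} if it is continuous and local, and $M(r)$ is acyclic for all sufficiently negative constants $r$.
\end{defi}

Translates and cones of regular modules are regular.

\subsection{Stalks}

For a closed set $A\subset B$, let $M_A(f)$ be the direct limit of $M(g)$ over all $g\in\PP$ with $g<f$ on $A$. Then $M_B=M^-$. We say that $M$ has \textit{trivial stalks} if $M_A(f)$ is acyclic for all $f$ whenever $A$ has at most one point.

\begin{lem}\label{lem-stalk}
If $M$ is local and has trivial stalks, then $M^-$ is acyclic.
\end{lem}
\begin{proof}
Fix $f$ and omit it from the notation. For closed sets $A,A'$, take the limit of (\ref{eq-MV}) over the pairs $(g,g')$ with $g<f$ on $A$ and $g'<f$ on $A'$. The functions $g\wedge g'$ include all functions less than $f$ on $A\cup A'$. The functions $g\vee g'$ include every $h$ less than $f$ on $A\cap A'$. Indeed, choose a continuous $\chi$ equal to $1$ on $A\cap\{h\geq f\}$ and to $-1$ on $A'\cap\{h\geq f\}$, and put $g=h-t(\chi\vee0)$ and $g'=h+t(\chi\wedge0)$ with $t$ large. We obtain an exact triangle
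\[M_{A\cup A'}\to M_A\oplus M_{A'}\to M_{A\cap A'}.\]
By compactness, we also have $M_{\bigcap A_i}=\varinjlim M_{A_i}$ for decreasing sequences.

We show that $M_{B\cap Z}$ is acyclic for every closed box $Z\subset\R^n$, by induction on $\dim Z$. The case $\dim Z=0$ is the hypothesis. If $Z$ is cut into two halves, the induction hypothesis shows that a nonzero homology class stays nonzero on one of them. Repeating this, we find boxes shrinking to a point on all of which the class is nonzero. This contradicts the triviality of stalks. Finally, take $Z\supset B$.
\end{proof}

\begin{prop}\label{prop-orth}
If $Z$ is a continuous module with trivial stalks and $M$ is local, then $\RHom(Z,M)$ is acyclic.
\end{prop}
\begin{proof}
Let $\mathcal{N}$ be the localizing subcategory of the derived category generated by the total complexes of $h^{f\vee g}\to h^f\oplus h^g\to h^{f\wedge g}$. These are compact objects, and the local modules form the right orthogonal of $\mathcal{N}$. By Bousfield localization \cite{Nee}, there is an exact triangle $Y\to Z\to Z'$ with $Y\in\mathcal{N}$ and $Z'$ local.

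We have $(h^g)_\varnothing=\R$, and $(h^g)_{\{p\}}(f)$ is $\R$ if $g(p)<f(p)$ and $0$ otherwise. So the generators of $\mathcal{N}$ have trivial stalks, and hence so do $Y$ and $Z'$. By Lemma \ref{lem-stalk}, $Z\simeq Z^-\simeq Y^-$. Since $\mathcal{N}$ is closed under translations and sequential homotopy colimits, it contains $Y^-$.
\end{proof}

\subsection{Modules of sublevel sets}

For an oriented manifold $V$, let $\DD(V)$ be the complex of smooth compactly supported currents. It is a subcomplex of the dual of $\Omega^*(V)$, and it computes $H_*(V)$. It is covariant for submersions, and a surjective submersion with contractible fibers induces a quasi-isomorphism. For an open set $U\subset\R^n$, put
\begin{align*}
G(f)&\coloneqq\DD(\{(p,q)\in B\times K\mid\la p,q\ra<f(p)\}),\\
G_U(f)&\coloneqq\DD(\{(p,x)\in B\times U\mid\la p,x\ra<f(p)\}).
\end{align*}
The module $G$ is regular, and so is $G_U$ for bounded $U$.

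As in \cite{O}, fix $\epsilon_0>0$ such that $(q,v)\mapsto q+v$ is an open embedding on the normal vectors of $K$ with $|v|<\epsilon_0$. For $0<\epsilon\leq\epsilon_0$, let $N_\epsilon\coloneqq\{x\mid\dist(x,K)<\epsilon/2\}$, with projection $\pi\colon N_\epsilon\to K$.

\begin{lem}\label{lem-thick}
$G_{N_\epsilon}$ is quasi-isomorphic to $T_{\epsilon/2}G$.
\end{lem}
\begin{proof}
Consider the set of $(p,q,v)\in B\times K\times\R^n$ with $|v|<\epsilon/2$ and $\la p,q+v\ra<f(p)$. The maps to $(p,q)$ and to $(p,q+v)$ are submersions onto the sets defining $G(f+\epsilon/2)$ and $G_{N_\epsilon}(f)$. The fibers of the first are convex. A fiber of the second is $\{q\in K\mid|q-x|<\epsilon/2\}$. It is contractible, because the only critical point of $|q-x|^2$ on it is a nondegenerate minimum.
\end{proof}

If $U$ is a ball centered at $x$, then $H_*(G_U(\hat x))=H_*(B)$. Hence the fundamental class of $B$ defines $[B]_x\in H_{n-1}(G_U(\hat x))$ for every open $U\ni x$.

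\begin{prop}\label{prop-radon}
Let $M$ be a regular module.
\begin{enumerate}
\item The functor $U\mapsto\RHom(G_U,M)$ is represented by a complex of flabby sheaves on $\R^n$. Evaluation on $[B]_x$ identifies the $j$-th homology of its stalk at $x$ with $H_{j+n-1}(M(\hat x))$.
\item If $M(\hat x)$ is acyclic for all $x\in\R^n$, then $M$ is acyclic.
\item Suppose that $H_*(M(\hat x))$ is concentrated in degree $n-1$ for all $x$. Let $\xi_x\in H_{n-1}(M(\hat x))$ be given for $x\in U$. Suppose that for each $x_0\in U$ there is $\theta>0$ such that the $\xi_x$ with $|x-x_0|<\theta$ come from one class in $H_{n-1}(M(\hat x_0-\theta))$. Then some morphism $G_U\to M$ of the derived category sends $[B]_x$ to $\xi_x$ for all $x\in U$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U$ be nonempty, bounded and convex, and put $m_U\coloneqq\inf_{x\in U}\hat x\in\PP$. Projection to $B$ is a quasi-isomorphism from $G_U$ to the module $Y(f)\coloneqq\DD(\{m_U<f\})$. Let $\underline{\R}$ be the constant module. The fundamental cycle of $B$ and the augmentation give a complex of continuous modules
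\[(h^{m_U})^-[n-1]\to Y\to\underline{\R}.\]
Its total complex has trivial stalks. Indeed, a stalk is either $\R[n-1]\to\DD(B)\to\R$ or $0\to\DD(B\setminus\{p\})\to\R$, and $B$ is a sphere. Moreover, $\RHom(\underline{\R},M)\simeq\holim_{r\to-\infty}M(r)$ is acyclic. By Proposition \ref{prop-orth}, evaluation on the fundamental class gives
\begin{equation}\label{eq-convex}
H_j\RHom(G_U,M)\cong H_{j+n-1}(M^+(m_U)),
\end{equation}
naturally in $U$.

(1) Let $M\to M'$ be a K-injective resolution with injective terms. By partitions of unity, $U\mapsto G_U$ is a cosheaf with injective extension maps. So $U\mapsto\Hom(G_U,M')$ is a complex of flabby sheaves. For the ball of radius $\theta$ about $x$ we have $m_U=\hat x-\theta$. The statement on stalks follows from (\ref{eq-convex}) and the continuity of $M$. Since $\R^n$ has finite cohomological dimension, the sections of this complex are its derived sections.

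(2) By (1) and (\ref{eq-convex}), every $M^+(m_U)$ is acyclic. The functions $m_U$ are closed under $\wedge$, as we see by taking convex hulls. Since $M^+$ is local and $\PP$ is distributive, induction shows that $M^+(g)$ is acyclic for every finite maximum $g$ of such functions.

Let $f\in\PP$, $\theta>0$, $p_0\in B$ and $s=f(p_0)-\theta/2$. For the ball $U$ of radius $t$ about $(s+t)p_0$,
\[m_U(p)=s\la p,p_0\ra-t(1-\la p,p_0\ra).\]
For large $t$, we have $m_U<f$ and $m_U(p_0)>f(p_0)-\theta$. By compactness, some finite maximum $g$ satisfies $f-\theta<g<f$. Then $M(f-\theta)\to M(f)$ factors through $M^+(g)$, so it is zero on homology. By continuity, $M(f)$ is acyclic.

(3) The complex in (1) has a single homology sheaf, in degree $0$. So $H_0\RHom(G_U,M)$ is the space of sections of this sheaf over $U$. By (\ref{eq-convex}), the hypothesis says that $(\xi_x)$ is such a section.
\end{proof}

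\section{Floer complexes of $\Lambda_K$}\label{sec-floer}

\subsection{Chekanov--Eliashberg algebra}\label{sub-CE}

The map $(p,q)\mapsto(p,q-\la p,q\ra p,\la p,q\ra)$ identifies $UT^*\R^n=B\times\R^n$ with $T^*B\times\R$. It preserves the contact forms, the second being $\dd z-\lambda$ with $\lambda$ the Liouville form. The symplectic form on $T^*B$ is $-\dd\lambda$. The Legendrian $\Lambda_K$ is the fiberwise critical set of the generating function
\[S\colon B\times K\to\R,\quad S(p,q)\coloneqq\la p,q\ra.\]
Let $L$ be its projection to $T^*B$.

From now on, we assume that $\Lambda_K$ is \textit{chord generic}: the only self-intersections of $L$ are transverse double points. This means that the segments normal to $K$ at both ends are nondegenerate critical points of the distance on $K\times K$, and that no line is normal to $K$ at three points. It holds after a small isotopy of $K$. These oriented segments are the Reeb chords, and each has length $\ell(c)\geq2\epsilon_0$. We extend $\ell$ and the degree additively to words. The empty word is $1$.

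Fix a generic adapted almost complex structure $J$ on $T^*B$ \cite[Section 2.3]{EES}. The algebra $\A$ is the free unital $\R$-algebra on the chords. The coefficient $\la\partial c,w\ra$ counts rigid $J$-holomorphic disks with boundary on $L$, a positive corner at $c$, and negative corners at the letters of $w$. It vanishes unless $\ell(w)<\ell(c)$.

For a smooth $f\in\PP$, let $\Gamma_f$ be the graph of $\dd f$. A \textit{tangency} of $f$ is a point $\bx$ of $\Lambda_K$ which projects to $\Gamma_f$, or equivalently a critical point of $S-f$. Its \textit{action} is $\act_f(\bx)\coloneqq(S-f)(\bx)$. If it is nondegenerate, its degree $|\bx|$ is the Morse index. We say that $f$ is \textit{nondegenerate} if all its tangencies are. The degrees $|\bx|$ and $|c|=\ind c+d-2$ are the Maslov gradings defined by $S$; see \cite{Vit87} and \cite[Section 2.2]{O2}.

We give $B$, and hence each $\Gamma_f$, the spin structure of the boundary of the ball. For $0<|s|<\epsilon_0$, the map $e_s(p,q)\coloneqq q+sp$ embeds $\Lambda_K$ as a hypersurface with normal $p$. So $\dd e_s$ identifies $T\Lambda_K$ with the pullback of $TB$, and defines a spin structure on $\Lambda_K$. For $s>0$ it is the one of \cite[Section 5.3]{O}.

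For $s<0$ it is the same, up to an overall change of orientation. Indeed, after adding the line $\R p$, the two identifications differ up to homotopy by the reflections of $\R^n$ in $T_qK$ and in $p^\perp$. Each reflection is a map to $O(n)$ which factors through an oriented Grassmannian. This Grassmannian has simply connected components, or it is a circle mapped with degree $\pm2$. So neither reflection changes the spin structure.

Signs are defined by capping operators \cite{EES-ori,EES}. Thus each chord and each nondegenerate tangency has an \textit{orientation line}, the determinant line of its capping operator. It depends continuously on the pair of transverse graded Lagrangian planes with their spin structures \cite[Section 11]{Sei}.

\begin{lem}\label{lem-ori}
If $0<\dist(x,K)<\epsilon_0$, then $\hat x$ has exactly one tangency $\mathbf{n}(x)$ with action in $(0,\epsilon_0)$. Otherwise it has none. The tangency $\mathbf{n}(x)$ is nondegenerate, with degree $n-1$ and action $\dist(x,K)$. Its orientation line is a trivial local system in $x$.
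\end{lem}
\begin{proof}
A tangency of $\hat x$ with action $s$ is a point $(p,q)\in\Lambda_K$ with $x=q-sp$. For $0<s<\epsilon_0$, it is a nondegenerate maximum of $\la p,q-x\ra$ in $p$, and the maximal value $|q-x|$ has a nondegenerate minimum in $q$. This proves all but the last statement.

Split $T(T^*B)=TB\oplus TB$ by the Levi-Civita connection, and put $e=e_{-s}$. The tangent planes of $\Gamma_{\hat x}$ and $L$ consist of the vectors $(v,-\la p,x\ra v)$ and $(\dot p,\dot e-\la p,x\ra\dot p)$. After a shear, they become $TB\oplus0$ and $\{(\dot p,\dot e)\}$. The Lagrangian planes $\{(t\dot p,\dot e)\}$ for $0\leq t\leq1$ are all transverse to $TB\oplus0$. So our family of pairs is homotopic to $(TB\oplus0,0\oplus TB)$, where both planes have the spin structure of $B$. Its orientation line is associated to the diagonal action of $\mathrm{Spin}(n-1)$ on one model pair. This action preserves the orientation of the line. For $n\geq3$ the group is connected, and for $n=2$ its nontrivial element acts by $-1$ once for each plane.
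\end{proof}

\subsection{Floer homology in a short interval}

Let $(f_s)_{s\in\R}$ be a smooth path of functions, equal to nondegenerate functions $f_\pm$ for $\pm s\gg0$. Let $J_{s,t}$ be compatible almost complex structures, independent of $s$ for $\pm s\gg0$, and equal to $J$ near $t=0$ and outside a compact set. A \textit{strip from $\bx$ to $w\by$} is a finite energy solution $u\colon\R\times[0,1]\to T^*B$ of
\[\partial_su+J_{s,t}\partial_tu=0,\qquad u(s,1)\in\Gamma_{f_s},\]
together with a lift of $u(\cdot,0)$ to $\Lambda_K$. The lift runs from the tangency $\bx$ of $f_-$ to the tangency $\by$ of $f_+$. It is continuous except for downward jumps along the letters of $w$, in their order. The expected dimension of the space of these strips is $|\bx|-|w|-|\by|$. If $p(s)\in B$ is the base point of $u(s,1)$, Stokes' theorem gives
\begin{equation}\label{eq-area}
0\leq\operatorname{area}(u)=\act_{f_-}(\bx)-\act_{f_+}(\by)-\ell(w)-\int(\partial_sf_s)(p(s))\,\dd s.
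\end{equation}
For a constant map with fixed transverse boundary conditions, the linearized Cauchy--Riemann operator is injective, because an element of its kernel has zero area. So such a map is regular when this operator has index $0$.

Let $I=[a,b)$ with $b-a\leq\epsilon_0$. For nondegenerate $f$, let $CF^I(f)$ be spanned by the tangencies with action in $I$. Its differential counts strips with $f_s=f$ and $w=1$, modulo translation. For nondecreasing paths, the strips between such tangencies have area less than $\epsilon_0$, so no disk can bubble off. Hence Floer's construction works as for embedded exact Lagrangians. It gives groups $HF^I(f)$ and continuation maps $HF^I(f)\to HF^I(g)$ for $f<g$. These are independent of choices, functorial, and compatible with changes of $I$. For $g=f+r$ they are induced by the identity on tangencies.

For any $g\in\PP$, let $HF^I(g)$ be the direct limit of $HF^I(f)$ over nondegenerate $f<g$. This agrees with the previous definition when $g$ is nondegenerate.

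\begin{lem}\label{lem-cont}
Let $f\leq g$ be smooth. Let $\bx$ be a nondegenerate tangency of $f$ with action in the interior of $I$, and let $f=g$ near its base point. Suppose that no other tangency of $f$ or $g$ has action in the closure of $I$. If $f'<g'$ are nondegenerate and $C^\infty$-close to $f$ and $g$, then $HF^I(f')\to HF^I(g')$ is the isomorphism given by parallel transport of orientation lines through that of $\bx$.
\end{lem}
\begin{proof}
Each group has one generator, near $\bx$. Use paths close to the linear path from $f$ to $g$. By (\ref{eq-area}), the areas of the strips between the two generators tend to $0$ as $(f',g')\to(f,g)$. Since $\bx$ is an isolated tangency, Gromov compactness shows that these strips converge to the constant strip at $\bx$. The constant strip has index $0$, so it is regular, and it induces the identity of the orientation line. The implicit function theorem gives exactly one strip nearby.
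\end{proof}

\subsection{Floer complexes over $\A$}

Let $\bx_c^+$ and $\bx_c^-$ be the upper and lower end points of a chord $c$.

\begin{lem}\label{lem-test}
For each chord $c$, there is a nondegenerate function $f$ with the following properties. Both $\bx^\pm_c$ are tangencies, and $|\bx^+_c|-|c|-|\bx^-_c|=1$. No other double point of $L$ lies on $\Gamma_f$. No other tangency has the action of $\bx^+_c$ or $\bx^-_c$.
\end{lem}
\begin{proof}
If $\Gamma_f$ passes through the double point, then $|\bx^+_c|-|c|-|\bx^-_c|-1$ is the index of the constant triangle there. Identify the two tangent planes of $L$ with $\R^{n-1}$ and $i\R^{n-1}$. With $e^{\pm i\pi/4}\R^{n-1}$ as the third plane, the operator splits into one-dimensional operators of index $1-\vartheta/\pi$, where $\vartheta$ is the sum of the three angles. For one of the two signs, $\vartheta=\pi$. A nearby plane transverse to the cotangent fiber also gives index $0$, and it prescribes the Hessian of $f$. The other conditions hold for generic $f$ with these first and second derivatives.
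\end{proof}

We call such $f$ a \textit{test function} for $c$. Choose a sequence $f_1,f_2,\dots$ of nondegenerate functions which is uniformly dense in $\PP$ and starts with one test function for each chord. We require that the graphs of the later terms avoid the double points, and that no point of $L$ lies on two of the graphs. Put $\varrho(f,g)\coloneqq\max(f-g)$. Let $CF_i$ be the free left $\A$-module on the tangencies of $f_i$.

\begin{prop}\label{prop-floer}
There are $\A$-linear maps $\mu_{i_0\dots i_k}\colon CF_{i_0}\to CF_{i_k}$ of degree $k-1$, for $k\geq0$ and $i_0<\dots<i_k$, with the following properties.
\begin{enumerate}
\item The sum $\partial+\mu_i$ is a differential on $CF_i$. The maps with $k\geq1$ form an $A_\infty$-functor from the ordered set $\Z_{\geq1}$ to DG $\A$-modules.
\item If $w\by$ occurs in $\mu_{i_0\dots i_k}(\bx)$, then
\[\act_{f_{i_k}}(\by)+\ell(w)\leq\act_{f_{i_0}}(\bx)+\textstyle\sum_{l=1}^k\varrho(f_{i_{l-1}},f_{i_l}).\]
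\item Let $f_i$ be the test function for $c$, and let $c'$ be a chord with $\ell(c')=\ell(c)$. The coefficient of $c'\bx_c^-$ in $\mu_i(\bx_c^+)$ is $\pm1$ if $c'=c$, and $0$ otherwise.
\end{enumerate}
\end{prop}
\begin{proof}
This is the usual construction of coherent continuation maps. We use the transversality, compactness, gluing and orientation theory of \cite{EES} at the corners and of \cite[Sections 8--12]{Sei} for families of strips. See also \cite[Sections 4 and 5]{CDGG} for strips with corners. We specify the data and check that this theory applies.

For $k=0$, count rigid strips modulo translation, with $f_s=f_i$ and a generic $J_t$. The nonconstant strips are regular. The only constant strip with a corner is the triangle of Lemma \ref{lem-test}. It has index $0$, so it is regular too.

For $k\geq1$, fix a nondecreasing function $\beta$ with $\beta(s)=0$ for $s\ll0$ and $\beta(s)=1$ for $s\gg0$. Use the paths
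\[f_s=f_{i_0}+\sum_{l=1}^k\beta(s-s_l)(f_{i_l}-f_{i_{l-1}}),\qquad 0=s_1\leq\dots\leq s_k.\]
On the face $s_l=s_{l+1}$ the index $i_l$ is omitted, and as $s_{l+1}-s_l\to\infty$ the path breaks at $f_{i_l}$. Choose families $J_{s,t}$ by induction on $k$, compatibly with these faces. No strip is constant, since $L\cap\Gamma_{f_{i_0}}\cap\Gamma_{f_{i_k}}=\varnothing$. So generic families are regular, and the paths need no perturbation. Let $\mu_{i_0\dots i_k}$ count the rigid pairs of a parameter and a strip.

Formula (\ref{eq-area}) proves (2), and it shows that only finitely many words occur. It also bounds the area, so the strips stay in a compact set by monotonicity. Exactness excludes spheres, disks on $\Gamma_{f_s}$, and disks on $L$ without a positive corner. Hence every disk in a bubble tree has exactly one positive corner, at the node facing the strip. These are the disks which define $\partial$. The boundary of a one-dimensional moduli space therefore consists of broken strips, strips on the faces $s_l=s_{l+1}$, and rigid strips with one rigid disk attached at a corner. Their signed count is the relation in (1).

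Finally, the strips counted in (3) have zero area. So the only one is the constant triangle at $c$.
\end{proof}

We replace this functor by its bar construction. Let $F^0$ be the vector space with basis $b=\bx[i_0|\dots|i_k]$, where $i_0<\dots<i_k$ and $\bx$ is a tangency of $f_{i_0}$. The degree of $b$ is $|\bx|+k$. With the usual signs, whose values we will not need, the formula
\[Db\coloneqq\sum_{l=0}^k\pm\mu_{i_0\dots i_l}(\bx)[i_l|\dots|i_k]+\sum_{l=1}^k\pm\bx[i_0|\dots|\widehat{i_l}|\dots|i_k]\]
makes $\A\otimes F^0$ a DG $\A$-module. Write $Db=\sum_ww\otimes D_wb$. The coefficients of $1$ and of a chord $c$ in $D^2=0$ are
\begin{equation}\label{eq-D2}
D_1^2+\sum_w\la\partial w,1\ra D_w=0,\qquad D_cD_1+(-1)^{|c|}D_1D_c+\sum_w\la\partial w,c\ra D_w=0.
\end{equation}
For $g\in\PP$, let $F^0(g)$ be spanned by those $b$ for which
\[f_{i_k}+\act_{f_{i_0}}(\bx)+\textstyle\sum_{l=1}^k\varrho(f_{i_{l-1}},f_{i_l})<g.\]
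The left side is at least $S(\bx)$ at the base point of $\bx$. So $F^0(g)=0$ if $g\leq\min S$. By Proposition \ref{prop-floer} (2) and the triangle inequality for $\varrho$,
\begin{equation}\label{eq-drop}
D_wF^0(g)\subset F^0(g-\ell(w)).
\end{equation}
For $I=[a,a')$ with $a'-a\leq\epsilon_0$, it follows from (\ref{eq-D2}) and (\ref{eq-drop}) that
\[W^I\coloneqq(T_{a'}F^0/T_aF^0,\ D_1)\]
is a module.

\begin{lem}\label{lem-bar}
There is an isomorphism $HF^I(g)\cong H_*(W^I(g))$, natural in $g\in\PP$. For $g=f_i$, it is induced by $\bx\mapsto\bx[i]$.
\end{lem}
\begin{proof}
Let $W^I_i\subset W^I$ be spanned by the basis elements with $i_k\leq i$. The map $\bx\mapsto\bx[i]$ embeds $CF^I(f_i+r)$ in $W^I_i(f_i+r)$. The quotient is spanned by pairs $\bx[i_0|\dots|i_k]$ and $\bx[i_0|\dots|i_k|i]$ with $i_k<i$. It is the cone of the isomorphism which omits $i$, so it is acyclic.

If $i<j$ and $f_i+r<f_j+r'$, the elements $\bx[i|j]$ show that these quasi-isomorphisms commute with continuation up to homotopy. By density, the pairs $(i,r)$ with $f_i+r<g$ form a directed set, and these functions are cofinal below $g$. The direct limit of $W^I_i(f_i+r)$ is $W^I(g)$.
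\end{proof}

\begin{lem}\label{lem-local}
The module $W^I$ is regular.
\end{lem}
\begin{proof}
Only locality needs a proof. Given $f,g\in\PP$ and $\theta>0$, choose smooth functions $h$, $u\geq0$ and $v\geq0$ such that $u$ and $v$ have disjoint supports and
\[f-\theta<h+u<f,\qquad g-\theta<h+v<g.\]
The map from (\ref{eq-MV}) for $(f-\theta,g-\theta)$ to (\ref{eq-MV}) for $(f,g)$ factors through (\ref{eq-MV}) for $(h+u,h+v)$. By continuity, it suffices to treat this last pair. Its minimum and maximum are $h$ and $h+u+v$, and we may perturb $h,u,v$ slightly.

First make $h$ nondegenerate, with $\Gamma_h$ avoiding the double points. Next arrange that, near the base point of each tangency of $h$, each of $u,v$ is positive or identically zero. A tangency of $h+u$ over a zero of $u$ is a tangency of $h$, and likewise for $v$. So perturbations on compact subsets of $\{u>0\}$ and $\{v>0\}$ make all four functions nondegenerate, with graphs avoiding the double points. By adding small constants near the base points, we arrange that each action value belongs to only one point of $\Lambda_K$ and is not an end point of $I$.

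A subdivision of $I$ gives a finite filtration of $W^I$. So we may assume that the closure of $I$ contains at most one action value, which lies in its interior. Near the base point of the corresponding tangency, one of $u,v$ vanishes, say $v$. By Lemmas \ref{lem-cont} and \ref{lem-bar}, both $W^I(h)\to W^I(h+v)$ and $W^I(h+u)\to W^I(h+u+v)$ are quasi-isomorphisms. Hence the total complex is acyclic.
\end{proof}

\subsection{Comparison with the generating function}

\begin{prop}\label{prop-window}
Let $0<\Delta<\epsilon_0/2$ and $W\coloneqq W^{[-\Delta,0)}$. Let $P$ be a K-projective module with injective structure maps which is quasi-isomorphic to $G$. Then there is a quasi-isomorphism $\bar\xi\colon P/T_{-\Delta}P\to W$.
\end{prop}
\begin{proof}
Put $R\coloneqq\epsilon_0/2$ and $M\coloneqq T_RW=W^{[R-\Delta,R)}$. By Lemmas \ref{lem-ori}, \ref{lem-cont} and \ref{lem-bar}, $H_*(M(\hat x))$ is the orientation line of $\mathbf{n}(x)$, in degree $n-1$, if $\dist(x,K)\in[R-\Delta,R)$. Otherwise it is zero. Choose a trivialization of these lines by Lemma \ref{lem-ori}. For $x\in N_{\epsilon_0}$, let $\xi_x$ be the resulting generator if $\dist(x,K)\geq R-\Delta$, and $0$ otherwise.

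We check the hypothesis of Proposition \ref{prop-radon} (3) at $x_0\in N_{\epsilon_0}$. It is clear if $\dist(x_0,K)<R-\Delta$. Otherwise, take $I'=[a,R)$ with $0<a<R-\Delta$, and apply Lemma \ref{lem-cont} with $f=g=\hat x_0$. For small $\theta$ and $|x-x_0|<\theta$, the map $HF^{I'}(\hat x_0-\theta)\to HF^{I'}(\hat x)$ preserves the chosen generators. Projection to the interval $[R-\Delta,R)$ gives the required class.

We obtain a morphism $G_{N_{\epsilon_0}}\to M$ which is surjective on homology at $\hat x$ for every $x\in\R^n$. By Lemma \ref{lem-thick}, it corresponds to a chain map $P\to W$. The map $W(g-\Delta)\to W(g)$ is zero, so this chain map factors through some $\bar\xi\colon P/T_{-\Delta}P\to W$.

At $\hat x+R$, the homology of $P/T_{-\Delta}P$ is that of the pair $(\{S-\hat x<R\},\{S-\hat x<R-\Delta\})$. By Morse theory and Lemma \ref{lem-ori}, it has the same dimension as $H_*(M(\hat x))$. Thus $\bar\xi$ is a quasi-isomorphism at every $\hat x+R$. Now apply Proposition \ref{prop-radon} (2) to the cone of $T_R\bar\xi$.
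\end{proof}

\section{Construction of a Maurer--Cartan element}\label{sec-MC}

\subsection{Choice of constants}

For $0<\Delta<\epsilon_0/4$, define the \textit{weight} of a chord by
\[\wt(c)\coloneqq\lfloor\ell(c)/\Delta\rfloor-1\geq1,\]
and extend it additively to words. Then $\ell(w)\geq(\wt(w)+1)\Delta$ for $w\neq1$. We fix a small generic $\Delta$ such that:
\begin{itemize}
\item[($\Delta$1)] No chord has length in $\Delta\Z$, and chords of equal weight have equal length.
\item[($\Delta$2)] If $w$ occurs in $\partial c$, then $\ell(c)-\ell(w)>2\Delta$. Hence $\partial$ strictly lowers the weight.
\item[($\Delta$3)] For the test function of $c$, no tangency other than $\bx_c^\pm$ has action within $\Delta$ of that of $\bx_c^+$ or $\bx_c^-$.
\end{itemize}
Next we take $0<\epsilon<\Delta/10$, so small that the lemmas below hold for all $r\in\Delta\Z_{\geq1}$. Only finitely many $r$ matter, since $K$ is bounded. Put $N\coloneqq N_\epsilon$. Let $\eta\in\Omega_c^d(N)$ be a Thom form for one of the two global orientations of the normal bundle, to be specified in Section \ref{sub-string}.

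\subsection{Differential forms on the space of segments}

We regard $(x,y)\in N\times N$ as the segment from $x$ to $y$. For $r>0$, let $\BB^r$ be the complex of forms on $N\times N$ with support in $\{|x-y|>r\}$. Put $\BB\coloneqq\bigcup_{r>0}\BB^r$. A form $\alpha$ of form degree $|\alpha|$ has degree $1-d-|\alpha|$ in $\BB$.

We write $\int_t$ for integration along a variable $t$, with $\dd t$ placed first. In the absence of boundary terms, it anticommutes with $\dd$. Define
\begin{equation}\label{eq-prod}
(\alpha*\beta)(x,y)\coloneqq(-1)^{|\alpha|+d}\int_t\alpha(x,z)\wedge\eta(z)\wedge\beta(z,y),\qquad z=x+t(y-x),\ 0\leq t\leq1.
\end{equation}
The integrand is extended by zero where $z\notin N$, and it vanishes near $t=0,1$. Hence
\[\BB^r*\BB^{r'}\subset\BB^{r+r'},\qquad\dd(\alpha*\beta)=\dd\alpha*\beta+(-1)^{|\alpha|+d-1}\alpha*\dd\beta.\]
Since $\int_s\int_t=-\int_t\int_s$, both $\alpha*(\beta*\gamma)$ and $(\alpha*\beta)*\gamma$ are equal to
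\[(-1)^{|\beta|+d}\int_s\int_t\alpha(x,z_s)\wedge\eta(z_s)\wedge\beta(z_s,z_t)\wedge\eta(z_t)\wedge\gamma(z_t,y)\qquad(s<t).\]
So $\BB$ is a DGA without unit.

For an open set $U\subset\R^n$, let $\KK^r(U)$ be the complex of forms on $U\times N$ whose support lies in $\{|x-y|>r\}$ and is proper over $U$. An element $\kappa$ sends a form $\psi$ on $B\times N$ to the form
\[(\kappa\psi)(p,x)\coloneqq(-1)^{|\kappa|}\int_t\kappa(x,x-tp)\wedge\psi(p,x-tp)\qquad(t>0)\]
on $B\times U$. The map $(p,x,t)\mapsto(p,x-tp)$ is a submersion, and it lowers $\la p,x\ra$ by $t$. So the transpose $u\mapsto u\kappa$ is a graded map of modules $G_U\to T_{-r}G_N$.

We map $\BB^r$ to $\KK^r(N)$ by $\alpha\mapsto\alpha(x,y)\wedge\eta(y)$. The two computations above also show that $\Omega^*(B\times N)$ is a left DG $\BB$-module. Hence $\DD(B\times N)$ is a right DG $\BB$-module.

\begin{lem}\label{lem-flow}
Suppose that $r>0$ is not the length of a chord. For small $\epsilon$, the following hold.
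\begin{enumerate}
\item The map $\pi\times\pi$ is a homotopy equivalence from $\{|x-y|<r\}\subset N\times N$ to $\{|q-q'|<r+\epsilon\}\subset K\times K$.
\item The complex $\BB^r$ computes $H^*(N\times N,\{|x-y|<r\})$.
\item The map $\BB^r\to\KK^r(N)$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Cut off the gradient of $|q-q'|$ outside a neighborhood of its regular level $r$, and lift it horizontally to $N\times N$ by the normal connection. The flow is complete, and it preserves $\dist(x,K)$ and $\dist(y,K)$. For small $\epsilon$, both $|x-y|$ and $|\pi x-\pi y|$ are nondecreasing along it. Near the level $r$, they increase at a rate bounded below independently of $\epsilon$.

The backward flow proves (1). It also shows that $\{|x-y|<r\}\subset\{|x-y|\leq r\}$ is a homotopy equivalence, which gives (2).

Let $O\coloneqq\{|\pi x-\pi y|>r+\epsilon\}$. The forward flow preserves $O$, and in finite time it moves $\{|x-y|>r\}$ into $O$. It also preserves properness of supports. So in both complexes of (3), the forms supported in $O$ form a quasi-isomorphic subcomplex. The set $O$ is a union of fibers of the disk bundle $N\times N\to N\times K$. On these subcomplexes, our map therefore induces the relative Thom isomorphism.
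\end{proof}

\begin{prop}\label{prop-end}
For $r\in\Delta\Z_{\geq1}$, the action induces a quasi-isomorphism
\[\BB^r\to\RHom(G_N,T_{-r}G_N).\]
\end{prop}
\begin{proof}
By Lemma \ref{lem-flow}, we may replace $\BB^r$ by $\KK^r(N)$. The action maps the complex of fine sheaves $\KK^r$ to the complex of Proposition \ref{prop-radon} (1) for $M=T_{-r}G_N$. It suffices to compare the stalks at $x\in\R^n$.

Put $O_x\coloneqq\{y\in N\mid|x-y|>r\}$. By base change for direct images with proper supports, restriction to $\{x\}\times N$ identifies the cohomology of $\KK^r_x$ with $H_c^*(O_x)$. The homology of the other stalk is that of
\[G_N(\hat x-r)=\DD(\{(p,y)\in B\times N\mid\la p,x-y\ra>r\}).\]
This set projects onto $O_x$ with open spherical caps as fibers, so its homology is $H_*(O_x)$.

Let $\kappa$ be a closed germ at $x$. By properness, it lies in $\KK^{r+2\theta}(U)$ for some $\theta>0$ and some ball $U$ about $x$ of radius less than $\theta$. In $G_U(\hat x+\theta)$, the class $[B]_x$ is represented, up to sign, by an $n$-form $\nu\in\Omega^n_c(U)$ of integral $1$. Since $(p,t)$ are polar coordinates, the push-forward of $\nu\kappa$ to $O_x$ is $\pm\int_{x'\in U}\nu(x')\wedge\kappa(x',\cdot)$. It is cohomologous to $\pm\kappa(x,\cdot)$ in $\Omega_c^*(O_x)$. So the map on stalks is, up to sign, the Poincar\'e duality of $O_x$.
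\end{proof}

\subsection{Solving the Maurer--Cartan equation}

We first choose a resolution on which $\BB$ acts. Put $G'\coloneqq T_{-\epsilon/2}G_N\simeq G$ and $\varrho_\Delta(f,g)\coloneqq\Delta\lceil\varrho(f,g)/\Delta\rceil$. Define
\[P_k(g)\coloneqq\bigoplus_{g_0,\dots,g_k\in\PP}G'\bigl(g_0-\varrho_\Delta(g_0,g_1)-\dots-\varrho_\Delta(g_{k-1},g_k)-\varrho_\Delta(g_k,g)\bigr).\]
We have $f-\varrho_\Delta(f,g)\leq g$, and $\varrho_\Delta$ satisfies the triangle inequality. So omitting one $g_l$ gives an inclusion of summands. Let $P$ be the total complex for the alternating sum of these maps.

Appending $g$ to $(g_0,\dots,g_k)$ contracts the augmented complex $P(g)\to G'(g)$. Hence $P\simeq G$. A summand of $P_k$ takes its values in an increasing sequence $G'(g_0+j\Delta)$, $j\in\Z$, which vanishes for $j\ll0$. Choosing complements in this sequence writes it, in each degree, as a direct sum of modules $h^{g_k+j\Delta}$. Thus $P$ is a bounded below complex of projective modules, with injective structure maps. Each $\alpha\in\BB^{j\Delta}$ acts on the summands, and gives a graded map $P\to T_{-j\Delta}P$.

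Next, define a module $F$ by
\[F(g)\coloneqq\bigoplus_ww\otimes F^0(g-\wt(w)\Delta)\subset\A\otimes F^0.\]
For each $g$ the sum is finite. By ($\Delta$2) and (\ref{eq-drop}), $D$ preserves $F(g)$, and all its terms other than $D_1$ map $F(g)$ into $F(g-\Delta)$. Therefore
\[F/T_{-\Delta}F=\bigoplus_ww\otimes T_{-\wt(w)\Delta}W.\]
Put
\[\g^j\coloneqq\bigoplus_w\BB^{(j+\wt(w))\Delta}\otimes w\quad(j\geq1),\qquad X^j\coloneqq\Hom(P,T_{-j\Delta}F)\quad(j\geq0).\]
Then $\g^1$ is a sub-DGA of $\BB\otimes\A$, with $\g^i\g^j\subset\g^{i+j}$ and $\g^j=0$ for large $j$. The formula $((\alpha\otimes w)\phi)(u)=\pm w\cdot\phi(u\alpha)$, with the Koszul sign, makes $X^0$ a left DG $\g^1$-module, and $\g^iX^j\subset X^{i+j}$. We write $\dd$ for the differentials of both $\g^1$ and $X^0$.

Take $\bar\xi$ from Proposition \ref{prop-window}. By projectivity, it lifts to a graded map $\xi\colon P\to1\otimes F^0$. Then $\xi\in X^0$ and $\dd\xi\in X^1$.

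\begin{lem}\label{lem-gr}
For $j\geq1$, the map $\g^j/\g^{j+1}\to X^j/X^{j+1}$ given by $a\mapsto a\xi$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Both complexes split according to words, as a sum and as a product respectively. Put $r=(j+\wt(w))\Delta$. Up to a shift and signs, the map for $w$ is the composite
\[\BB^r/\BB^{r+\Delta}\to\Hom(P,T_{-r}(P/T_{-\Delta}P))\to\Hom(P,T_{-r}W).\]
These are quasi-isomorphisms by Propositions \ref{prop-end} and \ref{prop-window}. The source is zero for all but finitely many $w$.
\end{proof}

\begin{lem}\label{lem-cyclic}
There is $\sigma\in\g^1$ of degree $-1$ such that $\dd\sigma+\sigma^2=0$ and $\dd\xi+\sigma\xi$ is a boundary in $X^1/X^2$.
\end{lem}
\begin{proof}
For $\sigma\in\g^1$ of degree $-1$ and $\xi'\in\xi+X^1$ of degree $0$, put $A=\dd\sigma+\sigma^2$ and $E=\dd\xi'+\sigma\xi'$. Suppose that $A\in\g^j$ and $E\in X^j$. This holds for $j=1$, $\sigma=0$ and $\xi'=\xi$. We have the identities
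\[\dd A=A\sigma-\sigma A,\qquad\dd E=A\xi'-\sigma E.\]
They show that $(A,E)$ is a cycle in the cone of the map of Lemma \ref{lem-gr}. So there are $a\in\g^j$ and $b\in X^j$ with $A+\dd a\in\g^{j+1}$ and $E+a\xi+\dd b\in X^{j+1}$. Then $(\sigma+a,\xi'+b)$ satisfies our assumption for $j+1$. We stop when $j\geq2$ and $\g^j=0$.
\end{proof}

\subsection{The linear part}

Write $\sigma=\sum_w\sigma_w\otimes w$, where $\sigma_w\in\BB^{(\wt(w)+1)\Delta}$.

\begin{prop}\label{prop-linear}
Let $i\geq1$ and $r=(i+1)\Delta$. The forms $\sigma_c$, for the chords $c$ of weight $i$, define linearly independent homology classes of $\BB^r/\BB^{r+\Delta}$.
\end{prop}
\begin{proof}
They are cycles because $\dd\sigma\in\g^2$. Suppose that $\sum_cs_c\sigma_c$ is a boundary, where $c$ runs over the chords of weight $i$ and of a fixed degree. By ($\Delta$1), these chords have a common length $l\in(r,r+\Delta)$.

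Put $D_s\coloneqq\sum_cs_cD_c$. If $c$ occurs in $\partial w$, then $\ell(w)>r+\Delta$ by ($\Delta$2). So (\ref{eq-D2}) and (\ref{eq-drop}) show that $D_s\colon W\to T_{-r}W$ is a chain map, up to sign. The coefficient of $c$ in $\dd\xi$ is $D_c\xi$. By Lemma \ref{lem-cyclic}, $D_s\bar\xi$ is therefore a boundary in
\[\Hom(P,T_{-r}W)=\Hom(P/T_{-\Delta}P,T_{-r}W).\]
Since $\bar\xi$ is a quasi-isomorphism, $D_s$ is zero on homology at every $g\in\PP$.

Let $f_k$ be the test function of one of these chords $c$. Take $g=f_k+\act_{f_k}(\bx_c^+)+\theta$ with $0<\theta<r+\Delta-l$. By ($\Delta$3) and Lemma \ref{lem-bar}, $\bx_c^+[k]$ is a basis of $H_*(W(g))$, and $\bx_c^-[k]$ is a basis of $H_*(W(g-r))$. By Proposition \ref{prop-floer} (3), $D_s$ sends the first to $\pm s_c$ times the second. Hence $s_c=0$.
\end{proof}

\section{Proof of isomorphism}\label{sec-proof}

\subsection{Review of $H^{\str}_*(\R^n,K)$}\label{sub-string}

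We recall what we need from \cite[Sections 2--4]{O}. De Rham chains of a space are spanned by triples $[U,\varphi,\omega]$, modulo integration along submersions. Here $U$ is an oriented manifold, $\varphi$ is a smooth map from $U$ to the space, and $\omega\in\Omega_c^*(U)$. The degree is $\dim U-|\omega|$. For $z=[U,\varphi,\omega]$ of degree $e$ and $z'=[U',\varphi',\omega']$,
\[\partial z=(-1)^{|\omega|+1}[U,\varphi,\dd\omega],\qquad z\times z'=(-1)^{e|\omega'|}[U\times U',\varphi\times\varphi',\omega\times\omega'].\]
The homology of de Rham chains is invariant under smooth homotopies. For an oriented manifold relative to an open subset, it is naturally isomorphic to singular homology.

Fix $C_0>\max\{1,\operatorname{diam}K\}$. Let $\Sigma_m$ be the space of $m$-tuples of smooth paths $\gamma_k\colon[0,T_k]\to\R^n$ with end points in $K$ and speed at most $C_0$. Let $\Sigma_m^0$ consist of the tuples containing a path of length less than $\epsilon_0$. Put
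\[C_*\coloneqq\bigoplus_{m\geq0}C^{\dr}_{*-m(d-2)}(\Sigma_m,\Sigma_m^0),\]
where the summand for $m=0$ is $\R$. Let $z\in C_p$ lie in the $m$-th summand, and let $z'\in C_q$. The differential and the product are
\begin{equation}\label{eq-okamoto}
D_\delta z=\partial z+\sum_{k=1}^m(-1)^{p+1+kd}f_{k,\delta}(z),\qquad z\star z'=(-1)^{mqd}z\times z'.
\end{equation}
Here $\delta$ is a cycle of pairs of short paths in $N_\epsilon$ which represents the Thom class. We use $\delta=[N,s_\epsilon,\eta]$, where $s_\epsilon(x)$ consists of the segments from $x$ to $\pi x$ and back, each parametrized by $[0,\epsilon/2]$. The sign of $\eta$ is fixed by the convention of \cite[Section 4.1]{O}. For $z=[U,\varphi,\omega]$ of de Rham degree $e$, we have
\begin{equation}\label{eq-split}
f_{k,\delta}(z)=(-1)^{(e+1-n)d}\bigl[U_k,\Phi_k,\rho_\epsilon\,\omega\wedge\eta(\gamma_k(t))\bigr].
\end{equation}
The open set $U_k\subset U\times\R$ is defined by $2\epsilon<t<T_k-2\epsilon$ and $\gamma_k(t)\in N$. The cutoff $\rho_\epsilon$ is $1$ for $4\epsilon\leq t\leq T_k-4\epsilon$. The map $\Phi_k$ cuts $\gamma_k$ at $t$ and attaches the two paths of $s_\epsilon(\gamma_k(t))$. It smooths the corners by a fixed reparametrization, within time $\epsilon/2$ of the cut.

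The chains of total length less than $a+m\epsilon$ form a subcomplex $C_*^{<a}(\epsilon)$, with homology $H_*^{<a}(\epsilon,\delta)$. Only the summands with $m<2a/\epsilon_0$ contribute to it. For $a\notin\mathcal{L}(K)$, let $\mathcal{T}_a$ be the set of pairs $(\epsilon,\delta)$ with $\epsilon$ small enough in the sense of \cite[Section 4.1]{O}. The groups $H_*^{<a}(\epsilon,\delta)$ for $(\epsilon,\delta)\in\mathcal{T}_a$ are related by transition isomorphisms, and $H^{<a}_*(\R^n,K)$ is their limit. By definition,
\[H_*^{\str}(\R^n,K)=\varinjlim_{a\to\infty}H_*^{<a}(\R^n,K).\]
We assume that our pair $(\epsilon,\delta)$ lies in some $\mathcal{T}_{a_1}$.

\begin{lem}\label{lem-limit}
As a unital graded algebra, $H_*^{\str}(\R^n,K)\cong H_*(C_*,D_\delta)$.
\end{lem}
\begin{proof}
Choose a rapidly increasing sequence $a_i\notin\mathcal{L}(K)$. Choose pairs $(\epsilon_i,\delta_i)\in\mathcal{T}_{a_1}\cap\dots\cap\mathcal{T}_{a_i}$ with $(\epsilon_1,\delta_1)=(\epsilon,\delta)$ and $\epsilon_{i+1}\leq\epsilon_i/2$.

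By \cite[Section 4.3]{O}, there is a $[-1,1]$-modeled cycle joining $\delta_i$ to $\delta_{i+1}$ at a scale $\bar\epsilon_i$, which is a fixed multiple of $\epsilon_i$. It defines a complex with restriction maps to its two ends. These maps are multiplicative, and they are quasi-isomorphisms for every length bound $a$ \cite[Sections 4.2 and 4.4]{O}. So they give isomorphisms
\[k_i\colon H_*^{<a}(\bar\epsilon_i,\delta_i)\to H_*^{<a}(\bar\epsilon_i,\delta_{i+1}),\]
which are natural in $a$ and compatible with products. For $a=a_i$, the transition isomorphism is obtained from $k_i^{-1}$ through the inclusions of subcomplexes.

Put $\lambda_i\coloneqq1+2\bar\epsilon_i/\epsilon_0$. Then $C_*^{<a}(\epsilon_i)\subset C_*^{<a}(\bar\epsilon_i)\subset C_*^{<\lambda_ia}(\epsilon_{i+1})$. Hence the maps $k_i$ make
\[V(a,i)\coloneqq H_*^{<\lambda_1\cdots\lambda_{i-1}a}(\epsilon_i,\delta_i)\]
a direct system in $(a,i)$, with products $V(a,i)\otimes V(a',i)\to V(a+a',i)$. Taking the limit in $a$ first, we see that its limit is $H_*(C_*,D_\delta)$. On the other hand, $\prod_i\lambda_i<\infty$, so the terms $H_*^{<a_i}(\epsilon_i,\delta_i)$ form a cofinal sequence. The limit of this sequence is $H_*^{\str}(\R^n,K)$, with its product.
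\end{proof}

\subsection{The complex of segments}

Let $E\coloneqq\{(x,y)\in N\times N\mid|x-y|>\epsilon\}$. Let $E_m^0\subset E^m$ consist of the tuples containing a segment of length less than $\Delta$. Define
\[\Seg_*\coloneqq\bigoplus_{m\geq0}C^{\dr}_{*-m(d-2)}(E^m,E_m^0).\]
We parametrize segments with unit speed, and define $D$ and $\star$ by (\ref{eq-okamoto}) and (\ref{eq-split}). Now $\Phi_k$ only cuts the $k$-th segment and attaches nothing. We write $f_k$ for this operation.

The set $E_m^0$ is mapped into $E^0_{m+1}$ by cutting, a cut within $4\epsilon$ of an end lands in $E_{m+1}^0$, and two cuts commute. These are the properties used in \cite[Sections 3.4, 4.1 and 4.4]{O} to prove $D_\delta^2=0$ and the Leibniz rule. So $\Seg_*$ is a unital DGA.

For $(x,y)\in E$, let $\iota(x,y)$ be the path through $\pi x,x,y,\pi y$. It is obtained from the segment by attaching and smoothing at both ends exactly as in $f_{k,\delta}$. Its length is less than $|x-y|+\epsilon$. Applying $\iota$ to each entry gives a multiplicative map $\iota_*\colon\Seg_*\to C_*$.

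Let $z\in N$ be a point of the segment at distance more than $4\epsilon$ from both ends. Then the operation of Section \ref{sub-string} cuts $\iota(x,y)$ at $z$ into exactly $\iota(x,z)$ and $\iota(z,y)$, and both cutoffs are $1$. The two time parameters differ by the constant $\epsilon$. Every other cut produces a path of length less than $\epsilon_0$. Hence $f_{k,\delta}\iota_*=\iota_*f_k$, and $\iota_*$ is a DGA map.

We define weights of segments and of paths by
\[\wt(x,y)\coloneqq\lfloor|x-y|/\Delta\rfloor-1,\qquad\wt(\gamma)\coloneqq\lfloor(\len\gamma-\epsilon)/\Delta\rfloor-1.\]
Outside $E_m^0$ and $\Sigma_m^0$, all weights are nonnegative. Let $\FF_j\Seg_*$ and $\FF_jC_*$ consist of the chains in the union of $E_m^0$, respectively $\Sigma_m^0$, with the set of tuples of total weight at most $j$. These sets are finite unions of finite intersections of open sublevel sets of lengths. The filtrations are exhaustive, and $\FF_{-1}=0$.

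Cutting preserves the total length of segments, and it increases that of paths by less than $\epsilon$. In both cases it lowers the total weight. So the $\FF_j$ are subcomplexes, and the differential of $\gr_j\coloneqq\FF_j/\FF_{j-1}$ is $\partial$. The map $\iota_*$ preserves the filtrations. Let $\FF_j\A$ be spanned by the words of weight at most $j$. By ($\Delta$2), $\gr\A$ has zero differential.

\begin{prop}\label{prop-iota}
For every $j$, the map $\gr_j\iota_*$ is a quasi-isomorphism, and $\dim H_*(\gr_j\Seg_*)\leq\dim\gr_j\A<\infty$.
\end{prop}
\begin{proof}
Linear interpolation between a path and the segment with the same end points does not increase its length, and it keeps the speed at most $C_0$. We can then rescale the time interval to $[0,1]$. So taking end points is a filtered homotopy equivalence from $\Sigma_m$ to $(K\times K)^m$. Its composite with $\iota$ is $(\pi\times\pi)^m$, a map of manifolds. We may therefore use singular homology.

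By the K\"unneth formula for product filtrations, it suffices to treat $m=1$. In weight $i\geq0$, we have the map of pairs
\[\bigl(\{|x-y|<(i+2)\Delta\},\{|x-y|<(i+1)\Delta\}\bigr)\to\bigl(\{|q-q'|<r_{i+2}\},\{|q-q'|<r_{i+1}\}\bigr),\]
where $r_i\coloneqq\max\{\epsilon_0,i\Delta+\epsilon\}$. By excision, we may replace $E$ by $N\times N$ on the left. No chord has length less than $2\epsilon_0$, so Lemma \ref{lem-flow} (1) shows that this map is an isomorphism on homology. By Morse theory, the dimension of this homology is at most the number of chords of weight $i$. The K\"unneth formula then gives the inequality.
\end{proof}

\subsection{Construction of chain map}

For a de Rham chain $z=[U,\varphi,\omega]$ and a form $\alpha$ on a manifold, put $\la z,\alpha\ra\coloneqq\int_U\omega\wedge\varphi^*\alpha$. The conventions of Section \ref{sub-string} give
\[\la\partial z,\alpha\ra=\la z,\dd\alpha\ra,\qquad\la z\times z',\alpha\times\beta\ra=\la z,\alpha\ra\la z',\beta\ra.\]
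Let $\alpha,\beta\in\BB^\Delta$, and let $z$ be a chain of $E$ of de Rham degree $e=|\alpha|+|\beta|+d-1$. We compare (\ref{eq-split}) with (\ref{eq-prod}). The cutoff is $1$ on the support of the integrand. Moving $\eta$ past $\alpha$ gives $(-1)^{d|\alpha|}$, and moving $\dd t$ to the last place gives $(-1)^e$. Together with the signs in those two formulas, this yields
\begin{equation}\label{eq-dual}
\la f_1(z),\alpha\times\beta\ra=(-1)^{(|\beta|+d-1)(d+1)+nd}\la z,\alpha*\beta\ra.
\end{equation}

Put $\tau_w\coloneqq(-1)^{nd+1+|w|(|w|+1)/2}\sigma_w$. This is a form of degree $|w|-d+2$. Written out with the Koszul signs, the equation $\dd\sigma+\sigma^2=0$ becomes
\begin{equation}\label{eq-MC}
\sum_w\dd\tau_w\otimes w+\sum_{w,w'}(-1)^{nd+1+|w|}\tau_w*\tau_{w'}\otimes ww'=\sum_w\tau_w\otimes\partial w.
\end{equation}
We define $\Theta\colon\Seg_*\to\A$ by $\Theta(1)=1$ and, on the $m$-th summand, by
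\[\Theta(z)\coloneqq\sum_{w_1,\dots,w_m}(-1)^{d\sum_k(k-1)|w_k|}\la z,\tau_{w_1}\times\dots\times\tau_{w_m}\ra\,w_1\cdots w_m.\]
The form $\tau_w$ is supported in $\{|x-y|>(\wt(w)+1)\Delta\}$. So the sum is finite, it vanishes on chains in $E_m^0$, and $\Theta(\FF_j\Seg_*)\subset\FF_j\A$.

\begin{prop}\label{prop-theta}
The map $\Theta$ is a homomorphism of unital DGAs, and every $\gr_j\Theta$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
\textit{Step 1.} The map $\Theta$ preserves degrees. The sign $(-1)^{mqd}$ in (\ref{eq-okamoto}) cancels against the sign in $\Theta$, so $\Theta(z\star z')=\Theta(z)\Theta(z')$.

Let $z$ lie in the summand $m=1$. Consider the term $ww'$ of $\Theta(Dz)$ which comes from $f_1(z)$. The signs in (\ref{eq-okamoto}), in $\Theta$ and in (\ref{eq-dual}) give it the exponent
\[(|w|+|w'|+d)+d|w'|+\bigl((|w'|+1)(d+1)+nd\bigr)\equiv nd+1+|w|\pmod2.\]
So the equality $\Theta(Dz)=\partial\Theta(z)$ is obtained by pairing (\ref{eq-MC}) with $z$.

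By the Leibniz rule, $\Theta D-\partial\Theta$ vanishes on all products $z_1\star\dots\star z_m$. On the $m$-th summand, it is the pairing with an $\A$-valued form on $E^m$. A form which pairs to zero with all product chains is zero. Hence $\Theta$ is a chain map.

\textit{Step 2.} Let $i\geq1$ and $r=(i+1)\Delta$. By Lemma \ref{lem-flow} (2), $\BB^r/\BB^{r+\Delta}$ computes the cohomology of the pair $(\{|x-y|<r+\Delta\},\{|x-y|<r\})$. Compactly supported forms on open subsets of $E$ are de Rham chains. So Proposition \ref{prop-linear} and Poincar\'e duality give, for each chord $c$ of weight $i$, a cycle $z_c$ of $\gr_i\Seg_*$ with $m=1$ such that
\[\la z_c,\tau_c\ra=1,\qquad\la z_c,\tau_{c'}\ra=0\quad\text{for the other chords $c'$ of weight $i$}.\]
Then $\gr\Theta(z_c)-c$ is a combination of words with at least two letters. All these letters have weight less than $i$. The image of $H_*(\gr\Seg_*)\to\gr\A$ is a unital subalgebra, and by induction on $i$ it contains every chord. So this map is surjective. By the inequality of Proposition \ref{prop-iota}, it is bijective.
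\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm-chain}]
By Propositions \ref{prop-iota} and \ref{prop-theta} and the five lemma, the maps
\[\FF_jC_*\xleftarrow{\ \iota_*\ }\FF_j\Seg_*\xrightarrow{\ \Theta\ }\FF_j\A\]
are quasi-isomorphisms for all $j$. The direct limit over $j$ gives (1).

For (2), choose $0<a_-<a<a_+$ with $[a_-,a_+]\cap\mathcal{L}(K)=\varnothing$. Put $\theta\coloneqq1-3\Delta/\epsilon_0$. Take $\Delta$ so small that $a_-<\theta a$ and $a<\theta a_+$, and then take $(\epsilon,\delta)\in\mathcal{T}_{a_-}\cap\mathcal{T}_a$. A path of length $l\geq\epsilon_0$ satisfies $\theta l<\Delta\wt\leq l-\epsilon$, and so does a chord. Hence, for $j=\lfloor a_-/\Delta\rfloor$ and $j'=\lfloor a/\Delta\rfloor$,
\[C_*^{<a_-}(\epsilon)\subset\FF_jC_*\subset C_*^{<a}(\epsilon)\subset\FF_{j'}C_*,\qquad\FF_j\A=\FF_{j'}\A=\A^{<a}.\]
The composite of the first two inclusions is a quasi-isomorphism, because $[a_-,a]$ misses $\mathcal{L}(K)$ \cite[Section 4.1]{O}. The composite of the last two is a quasi-isomorphism, because $\FF_j\A=\FF_{j'}\A$. So the middle inclusion is one as well, and $H_*^{<a}(\epsilon,\delta)\cong H_*(\A^{<a})$.
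\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Both algebras are invariant under isotopies of $K$, by \cite[Theorem 1.1]{O} and \cite[Theorem 1.1]{EES}. So we may assume that $\Lambda_K$ is chord generic. The theorem then follows from Theorem \ref{thm-chain} (1) and Lemma \ref{lem-limit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The normal bundle of a closed oriented submanifold of $\R^n$ has zero Euler class, so it is trivial when $d=2$. In this case $H_0^{\str}(\R^n,K)$ is the cord algebra \cite[Theorem 1.3]{O}, which proves (1).

For (2), the smooth isotopy is constructed in \cite[Section 5.3]{O}. By the computations there, the string homology of the unlink is a free algebra, while that of the Hopf link has two nonzero classes with zero product. By Theorem \ref{thm-main}, the two Legendrian contact homologies are not isomorphic, even as ungraded algebras.
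\end{proof}

\end{document}
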